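\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rel}[1]{[\![#1]\!]}

\begin{document}

\title{The Weight of Casimir Self-Energies: Arbitrary Shells, Static Fields, and the Accelerated Boyer Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Casimir energy of parallel plates, divergent self-energies included, is known to obey the equivalence principle. The same has been conjectured for curved bodies, and in particular for Boyer's conducting sphere. We prove the conjecture for any smooth closed rigid shell, or finite collection of shells, at rest in any static gravitational field that varies slowly on the scale of the body. The quantum field may be electromagnetic, with perfectly conducting boundaries, or scalar, with semitransparent, Dirichlet, or Neumann boundaries. The finite part of the energy and each divergent term contribute their flat-space values to both the passive and the active gravitational mass. The error is $O(\epsilon^\theta)$ for every $\theta<1$, where $\epsilon$ is the ratio of the size of the body to the scale of the field. Radiation at the Unruh or Hawking temperature does not change this. For the Boyer sphere we also find the weight exactly, at every uniform acceleration. Its divergent part is elementary, and shows that at second order in the acceleration a mass counterterm no longer suffices.
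\end{abstract}

\section{Introduction}

Quantum fluctuations give rise both to forces between bodies \cite{casimir} and to self-energies of single bodies. The best known self-energy is that of a perfectly conducting spherical shell of radius $a$, which is $0.04618/a$ \cite{boyer,bd,mds}. Such an energy does not change when a rigid body is moved about in flat space, but it should contribute to the weight of the body.

For parallel plates this is well understood. The finite interaction energy falls normally \cite{sdy,fall1}. The divergent self-energies of semitransparent plates do so too, and can be absorbed into the masses of the plates \cite{fall2}. In his review \cite{review}, Milton proposed that this holds generally and named the Boyer sphere as an open case. The plate calculation was later repeated with a point-splitting regulator \cite{fall4}, still for a scalar field at small acceleration, with Unruh radiation left for future work. Cerdonio and Rovelli \cite{cr} objected, among other things, that the model is not electromagnetic and omits the stresses that keep the apparatus rigid.

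The closest general result is that of Bimonte et al.\ \cite{bimonte}. They showed that a body with a conserved stress tensor has, in a uniform field, a passive mass equal to its integrated energy density. This does not settle the question for self-energies. Near a curved ideal boundary the energy density is not integrable \cite{dc}, and further energy may reside on the surface itself \cite{review}. Table~\ref{tab} compares these results with ours.

\begin{table}[ht]
\centering\small
\caption{Results on the weight of Casimir energy. ``Weak'' means slowly varying on the scale of the body.}
\label{tab}
\begin{tabular}{lllll}
\hline
Body&Field&Background&Divergent terms&Reference\\
\hline
plates&EM&uniform, weak&omitted&\cite{fall1}\\
any&any&uniform&not treated&\cite{bimonte}\\
plates&scalar&uniform, weak&formal&\cite{fall2,review}\\
plates&scalar&uniform, weak&regulated&\cite{fall4}\\
any smooth shell&scalar, EM&any static, weak&regulated&Sect.~\ref{sec:grav}\\
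sphere&EM&uniform, any strength&regulated&Sect.~\ref{sec:sphere}\\
\hline
\end{tabular}
\end{table}

We will not need the local stress tensor. Instead we vary the regulated total energy, using a formula of the type introduced by Ray and Singer \cite{rs}. The main step is a trace-norm bound on the effect of the shell that is uniform in the size of the surrounding space. (Trace-class methods for interaction energies in flat space are developed in \cite{hsw}.) For the sphere we use the optical metric \cite{dk}, the mode generating function of Balian and Duplantier \cite{bd}, and the familiar cancellation of odd curvature terms between the faces of a thin shell \cite{bd,bgh}. The map from Rindler to hyperbolic space was applied to plates in \cite{ss}, and local scalar densities for a sphere in hyperbolic space were found in \cite{bss}.

\section{Casimir Energy of a Shell in a Static Field: A Proper-Time Formulation}
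\label{sec:setup}

We work in a laboratory $\Omega$, a compact three-manifold with smooth walls, which carries a smooth lapse $N>0$ and a smooth spatial metric $\gamma$. It may be, for example, any such region of Rindler or Schwarzschild space outside the horizon. To make the field weak on the scale of a given body we magnify the background, so that the Euclidean metric is $N^2d\tau^2+\epsilon^{-2}\gamma$ with $\epsilon\to0$. In Rindler space this is the limit of small acceleration used in \cite{review}.

The shell $\Sigma$ is any smooth closed surface, not necessarily connected, in the ball $|x|<1$ of $\mathbb R^3$. We place it at an interior point $p$ by identifying $x$ with Riemann normal coordinates of $\epsilon^{-2}\gamma$, built on an orthonormal frame at $p$. This is what we mean by holding the shell rigid. If $\tau$ is rescaled to be proper time at $p$, the metric becomes
\be
G=n^2d\tau^2+\epsilon^{-2}\gamma,\qquad n=N/N(p).
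\ee
On any fixed ball in $x$, this differs from the flat metric by $O(\epsilon)$, together with all derivatives.

Consider fields proportional to $e^{i\zeta\tau}$, with the measure $n\,dV$. The wave operator has the form $P=D^*D$ in each of the following cases.
\begin{itemize}
\item For a minimally coupled massless scalar with potential $\lambda\delta_\Sigma$, where $\lambda\ge0$ is a smooth function on $\Sigma$, we take $D\phi=(d\phi,\phi|_\Sigma)$. The second component has the measure $\lambda n\,dS$. It is set to zero for Dirichlet or Neumann conditions on both faces, and when the shell is absent. The field vanishes on the walls.
\item For electromagnetism we take $D=d+d^*$ on four-dimensional forms. The tangential components vanish on the walls and on both faces of the shell (relative, or perfect-conductor, conditions). We write $P_j$ for the restriction of $P$ to $j$-forms.
\end{itemize}

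Let $\rel{X}$ denote $X$ with the shell minus $X$ without it. The heat trace per unit time is, in the two cases,
\be
k(s)=\int\frac{d\zeta}{2\pi}\Tr\rel{e^{-sP}},\qquad
k(s)=\int\frac{d\zeta}{2\pi}\Big(\Tr\rel{e^{-sP_1}}-2\Tr\rel{e^{-sP_0}}\Big),
\label{k}
\ee
where the last term is due to the ghosts. The trace-log formula, cut off covariantly at a proper length $\delta\le1$, gives
\be
E_\delta=-\frac12\int_{\delta^2}^\infty\frac{ds}s\,k(s),\qquad H=N(p)E_\delta .
\label{E}
\ee
Here $E_\delta$ is the energy measured at $p$, and $H$ is the conserved energy conjugate to the original time. In flat space (\ref{E}) is the proper-time regularization of $\rel{\sum\frac12\omega}$.

\subsection{Divergent and Finite Parts}

We quote two standard facts about these boundary problems \cite{greiner,gilkey,gkv}.
\begin{enumerate}
\item[(i)] \emph{Elliptic estimates.} The Sobolev $H^{2j}$ norm of $\phi$ on a bounded region is controlled by the $L^2$ norms of $\phi,P\phi,\dots,P^j\phi$ on a slightly larger one. This holds up to each face of $\Sigma$ if these fields obey the boundary conditions. We apply the estimates in four dimensions, on a unit interval of $\tau$, so the constants do not depend on $\zeta$.
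\item[(ii)] \emph{Locality of the heat kernel.} Heat traces, with or without an inserted differential operator, have small-$s$ expansions in powers of $s^{1/2}$. The coefficients are integrals of local invariants, and the expansions may be differentiated with respect to parameters. For an insertion supported in $|x|\le3$, the coefficients and remainders are bounded by a finite-order smooth norm of the insertion, with constants controlled by the metric in $|x|<4$. At fixed $s$, the heat kernel converges locally if the metric converges smoothly on every ball.
\end{enumerate}
Volume terms cancel in (\ref{k}), so $k(s)\sim\sum_{j\ge1}a_js^{(j-4)/2}$, where each $a_j$ is an integral over the shell. Hence
\be
E_\delta=-\sum_{j=1}^3\frac{a_j}{(4-j)\,\delta^{4-j}}+a_4\ln\delta+\tilde E_\delta,
\label{split}
\ee
where, with $\tilde k=k-\sum_{j\le4}a_js^{(j-4)/2}$,
\be
\tilde E_\delta=\sum_{j=1}^3\frac{a_j}{4-j}-\frac12\int_{\delta^2}^1\frac{ds}s\,\tilde k-\frac12\int_1^\infty\frac{ds}s\,k .
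\label{fin}
\ee
The finite Casimir energy is $\tilde E_0$. It includes the interaction energy between different components of $\Sigma$.

\section{Response of the Energy to the Background}
\label{sec:est}

Let $N$, $\gamma$, $p$, and the frame depend smoothly on a parameter $u$, and denote $\partial/\partial u$ by a dot. Let $Q$ be any of $a_1,\dots,a_4,\tilde E_\delta$, and let $Q^{\rm flat}$ be its value for the same shell in infinite Minkowski space. In this section we will prove that for every $0<\theta<1$, as $\epsilon\to0$,
\be
\boxed{\;|Q-Q^{\rm flat}|+|\dot Q|\le C\epsilon^\theta\quad\text{uniformly for }0\le\delta\le1.\;}
\label{main}
\ee
Throughout, $C$ and $c$ are positive constants independent of $\epsilon$, $\delta$, $s$, and $\zeta$.

\subsection{Variation of the Heat Trace}

We allow the scale to vary as well, $\epsilon_u=\epsilon e^{bu}$ with $b=0$ or $1$, and differentiate at $u=0$. Let $\psi_u$ be the normal-coordinate map of $\gamma_u$ at $p_u$. Choose diffeomorphisms of $\Omega$ that equal $\psi_u\circ e^{bu}\circ\psi_0^{-1}$ near $p$ and the identity near the walls. After pulling back by them, the shell is fixed and only $G$ varies.

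The tensor $G^{-1}\dot G$ is then smooth on $\Omega$ and independent of $\epsilon$. It vanishes at $p$, since $G$ is the unit matrix at $x=0$ for every $u$. Let $r$ be the distance from the ball $|x|\le3$ in the metric $\epsilon^{-2}\gamma$. It follows that
\be
|G^{-1}\dot G|\le Cw,\qquad w=\min\{1,\epsilon(1+r)\},
\label{w}
\ee
and that all $x$-derivatives of $\dot G$ are $O(\epsilon)$ in $|x|<4$.

For the scalar field, $D$ and its domain do not depend on $u$. The inner products do, and we write $\partial_u\langle\phi,\phi\rangle=\langle\phi,\alpha\phi\rangle$ on both the domain and the range of $D$. Here $\alpha$ is a self-adjoint multiplication operator, linear in $\dot G$, with $|\alpha|\le Cw$. An eigenvalue $\mu$ is a stationary value of $\|D\phi\|^2/\|\phi\|^2$, so for normalized $\phi$
\be
\dot\mu=\langle D\phi,\alpha D\phi\rangle-\mu\langle\phi,\alpha\phi\rangle .
\label{hf}
\ee
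Summing over the spectrum gives
\be
\partial_u\Tr e^{-sP}=\Tr\alpha X^*X-\Tr\alpha XX^*,\qquad X=\sqrt s\,De^{-sP/2}.
\label{var}
\ee
For forms, the nonzero spectrum of $P_1$ is the union of those of $d^*d$ on 1-forms and on 0-forms, and (\ref{hf}) applies to each with $d$ in place of $D$. With $X_j=\sqrt s\,d\,e^{-sP_j/2}$ we obtain
\be
\partial_u\big(\Tr e^{-sP_1}-2\Tr e^{-sP_0}\big)
=\sum_{j=0}^1(-1)^{j+1}\big(\Tr\alpha X_j^*X_j-\Tr\alpha X_jX_j^*\big).
\label{varem}
\ee

Now subtract the same expressions without the shell. Since $\|X\|\le1$, we have $|\Tr\alpha\rel{XX^*}|\le2\|\alpha\rel X\|_1$, where $\|\cdot\|_1$ is the trace norm. For the scalar, $X^*X=sPe^{-sP}$. For forms, both $X_j$ and $X_j^*$ are blocks of $\sqrt s\,De^{-sP/2}$. Every term is therefore bounded by $C\|wY\|_1$ for an operator of the form
\be
Y=\rel{Af(sP)},\qquad A=1\text{ or }\sqrt s\,D,\qquad f(t)=t^je^{-\beta t},
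\ee
with $j=0$ or $1$ and $\beta>0$.

\subsection{Long Proper Times}

The two operators whose difference is $Y$ have trace norms that grow with the volume of the laboratory. We will show that nevertheless, for $s\ge1$ and any $\eta>0$,
\begin{align}
\|Y\|_1+s^{-1/2}\|rY\|_1&\le Cs^\eta,\label{A}\\
\|Y\|_1&\le Cs^\eta e^{-cs\zeta^2}.\label{B}
\end{align}

Write $f(sP)=\frac1{2\pi i}\int_\Gamma dz\,f(z)R$, where $R=(z-sP)^{-1}$. The contour $\Gamma$ consists of the rays $\arg z=\pm\pi/4$, $|z|\ge1$, joined by the unit arc through $z=-1$. On it $\|AR\|\le C$, and $f$ decays exponentially.

For any $h$, the field $\phi=\rel Rh$ satisfies $sP\phi=z\phi$ away from $\Sigma$. Let $v$ be a real Lipschitz function on $\Omega$ that vanishes near $\Sigma$. Then $v^2\phi$ is an admissible test field both with and without the shell, so $s\langle D(v^2\phi),D\phi\rangle=z\|v\phi\|^2$. The commutator $[D,v]$ has pointwise norm $|\nabla v|$, and hence
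\be
\big|\,s\|vD\phi\|^2-z\|v\phi\|^2\big|\le2s\,\|vD\phi\|\,\big\||\nabla v|\phi\big\| .
\ee
Because $|\arg z|\ge\pi/4$ and $|z|\ge1$, the left side is at least $c(s\|vD\phi\|^2+\|v\phi\|^2)$. This yields an inequality of Caccioppoli type,
\be
\big\|v\rel{AR}h\big\|\le C\sqrt s\,\big\||\nabla v|\rel Rh\big\| .
\label{cacc}
\ee
It holds for all $h$. By the minimax principle it therefore holds for each singular value $\sigma_i$ of the two operators, and for their trace norms.

Choose a smooth function $0\le\chi\le1$, equal to 1 for $|x|\le2$ and to 0 outside $|x|<3$, and put $J=1-\chi$. In $1<|x|<4$ we have $P\phi=(z/s)\phi$. By (i), $\rel R$ maps $L^2$ into $H^{3q}$ of the annulus $2\le|x|\le3$, for any integer $q\ge2$, with norm at most $C|z|^m$ for some $m=m(q)$. The embedding of this space in $L^2$ has singular values $O(i^{-q})$. Taking $v=J$ in (\ref{cacc}), and using also $\|AR\|\le C$, we find
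\be
\sigma_i\big(J\rel{AR}\big)\le C|z|^m\min\{1,\sqrt s\,i^{-q}\},
\qquad
\big\|J\rel{AR}\big\|_1\le C|z|^ms^{1/(2q)}.
\label{sv}
\ee
Next take $v=r$. Since $|\nabla r|\le J$, we get $\|r\rel{AR}\|_1\le C\sqrt s\,\|J\rel R\|_1$. Choosing $q>1/(2\eta)$ and integrating over $\Gamma$, we obtain the required bounds on $JY$ and $rY$.

In $\chi Y$ no cancellation is needed. All the operators $P^jf(sP)$ are bounded uniformly for $s\ge1$. By (i), with or without the shell,
\be
\sigma_i\big(\chi Af(sP)\big)\le C\min\{1,\sqrt s\,i^{-q}\}.
\ee
Summing over $i$ as before completes the proof of (\ref{A}).

For (\ref{B}) we use $P\ge c\zeta^2$. For scalars this follows from $|d\phi|^2\ge\zeta^2|\phi|^2/n^2$. For forms, let $\iota$ be contraction with $\partial_\tau$, which preserves the boundary conditions. Cartan's formula $i\zeta\phi=(d\iota+\iota d)\phi$ gives
\be
|\zeta|\,\|\phi\|^2\le(\sup n)\,\|\phi\|\,\big(\|d^*\phi\|+\|d\phi\|\big),
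\ee
which is the desired bound. Now factor $f=f_1f_2$ with $f_2=e^{-\beta t/2}$, so that
\be
Y=\rel{Af_1}\,(f_2)_{\rm shell}+(Af_1)_{\rm no\ shell}\,\rel{f_2}.
\ee
In each term one factor obeys (\ref{A}), and the other has operator norm at most $Ce^{-cs\zeta^2}$. This proves (\ref{B}).

From (\ref{w}), (\ref{A}), and (\ref{B}),
\be
\|wY\|_1\le Cs^\eta\min\{\epsilon\sqrt s,\,e^{-cs\zeta^2}\}
\le Cs^\eta(\epsilon\sqrt s)^\theta e^{-c(1-\theta)s\zeta^2}.
\label{interp}
\ee
We integrate over $\zeta$ and choose $\eta=(1-\theta)/4$. The result is
\be
|\dot k(s)|\le C\epsilon^\theta s^{-(1-\theta)/4},\qquad |k(s)|\le Cs^{-1/4},\qquad s\ge1.
\label{long}
\ee

\subsection{Short Proper Times}

For $s\le1$ we use the linearity of (\ref{var}) and (\ref{varem}), and split $\dot G=\chi\dot G+J\dot G$. The first part is $O(\epsilon)$ with all its derivatives. By (ii), it contributes to $\dot k$ an expansion with coefficients $O(\epsilon)$, whose remainder after the $s^0$ term is $O(\epsilon s^{1/2})$.

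For the second part, note that the proof of (\ref{B}) with $q=2$ loses only a fixed power of $s$ when $s\le1$. Thus $\|Y\|_1\le Cs^{-m}e^{-cs\zeta^2}$ for a fixed $m$. Now apply (\ref{cacc}) repeatedly: with $v=r$, then with $v=J$, and then with further cutoffs that vanish for $|x|\le3/2$, each equal to 1 on the support of its predecessor. Every step gains a factor $\sqrt s$. At the end we are left with $\rel R$ on the annulus $3/2\le|x|\le3$, whose trace norm is at most $C(|z|/s)^3$ by (i). Hence $\|(1+r)JY\|_1$ vanishes faster than any power of $s$. Interpolating as in (\ref{interp}), we see that $J\dot G$ contributes $O(\epsilon^\theta s^j)$ to $\dot k$, for every $j$.

The same splitting applies to $k$ itself. Altogether,
\be
|\dot a_j|\le C\epsilon,\qquad|\partial_u\tilde k(s)|\le C\epsilon^\theta s^{1/2},\qquad|\tilde k(s)|\le Cs^{1/2},\qquad s\le1.
\label{short}
\ee
Inserting (\ref{long}) and (\ref{short}) into (\ref{fin}) proves $|\dot Q|\le C\epsilon^\theta$.

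\subsection{Minkowski-space Limit}
\label{sec:limit}

The case $b=1$ gives $|\epsilon\,\partial Q/\partial\epsilon|\le C\epsilon^\theta$. So $Q$ has a limit as $\epsilon\to0$, and differs from it by $O(\epsilon^\theta)$.

To identify the limit, fix $s$ and $\zeta$. By the bounds on $\|rY\|_1$, the region $r>L$ contributes $O(1/L)$ to $\Tr\rel{e^{-sP}}$, uniformly in $\epsilon$. In $r\le L$ the kernels tend to those of Minkowski space by (ii), and the local coefficients $a_j$ converge as well. The bounds above permit dominated convergence, first in $\zeta$ and then in (\ref{fin}). The limit is thus $Q^{\rm flat}$, and (\ref{main}) is established.

The constants involve only the shell, the background and its variation near $p$, and the suprema of $n$ and $|G^{-1}\dot G|$. As long as those suprema stay bounded, (\ref{main}) is uniform in the position of the walls.

\section{Gravitational Mass of Casimir Energy}
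\label{sec:grav}

By (\ref{E}), (\ref{split}), and (\ref{main}),
\be
\dot H=E_\delta^{\rm flat}\,\frac{d}{du}N_u(p_u)+O(\epsilon^\theta).
\label{particle}
\ee
This holds separately for the finite part and for the coefficient of each divergence. The leading term is the variation of the energy of a point particle of mass $E^{\rm flat}_\delta$. We now draw the consequences.

\subsection{Gravitational Force on a Shell}

Move $p$ in a fixed background. A displacement by unit proper distance corresponds to a change in $u$ of order $\epsilon$. The acceleration of free fall is $\mathbf g=-\nabla\ln N$, which is also of order $\epsilon$. The force measured at $p$ is
\be
\mathbf F=-\frac{\nabla H}{N(p)}=E^{\rm flat}_\delta\,\mathbf g+O(\epsilon^{1+\theta}).
\label{weight}
\ee
This is the equivalence principle, for every shape and orientation. In Rindler space $-\mathbf F$ is the force needed to sustain the acceleration, so $E^{\rm flat}_\delta$ is also the inertial mass.

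\subsection{The Source in Einstein's Equations}

Now fix $p$ and vary the background. The static source is defined by
\be
\dot H=\int dV\,\big(\varrho\,\dot N-\tfrac12NT^{ij}\dot G_{ij}\big).
\ee
Comparison with (\ref{particle}) shows that, as distributions on $\Omega$, $\varrho\,dV$ tends to a point mass $E_\delta^{\rm flat}$ at $p$, and $T^i{}_j\,dV$ tends to zero. The active and passive masses therefore agree.

A traceless field by itself would give the Newtonian source $\varrho+T^i{}_i=2\varrho$. Our variation keeps the shell rigid, so it includes the constraint stresses that balance the Casimir pressure. These remove the factor of two, as in von Laue's classical theorem.

\subsection{Renormalization}

A bare mass $m_0$ adds $m_0N(p)$ to $H$. To leading order in $\epsilon$, the divergences then enter the weight and the source only through
\be
m=m_0-\sum_{j=1}^3\frac{a_j^{\rm flat}}{(4-j)\,\delta^{4-j}}+a_4^{\rm flat}\ln\delta,
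\ee
which is the renormalized mass of flat space. The total gravitational mass is $m+\tilde E_0^{\rm flat}$, as conjectured in \cite{review}. The $O(\epsilon)$ corrections to the $a_j$ are also local, so covariant counterterms on the world tube of the shell remove the divergences exactly.

It matters that $\delta$ is a proper length. A cutoff fixed in coordinate time would mean $\delta\propto N(p)$, and the logarithm would add a finite force $a_4\mathbf g$. For a semitransparent shell $a_4^{\rm flat}=-\int dS\,\lambda^3/96\pi^2$ \cite{gkv}, so this force would not vanish.

\subsection{Unruh and Hawking Temperatures}

Let the laboratory be in equilibrium, with local temperature $T=\epsilon T_0/N(p)$ at $p$ and $T_0$ fixed. The Unruh and Hawking temperatures of the magnified background have this form. The additional free energy due to the shell is
\be
\mathcal F=T\,\rel{\textstyle\sum_{\omega>0}\ln(1-e^{-\omega/T})}=-\int_0^\infty\frac{ds}s\,\Theta(s)K(s),
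\label{free}
\ee
where
\be
K(s)=\rel{\textstyle\sum_{\omega>0}e^{-s\omega^2}},\qquad
\Theta(s)=\frac1{\sqrt{4\pi s}}\sum_{j\ge1}e^{-j^2/(4sT^2)}.
\label{K}
\ee
Both $\Theta$ and $T\partial_T\Theta$ are at most $CTe^{-1/(8sT^2)}$.

The $\omega^2$ are eigenvalues of three-dimensional operators of the type already treated. For the scalar we use the measures $dV/n$ for $\phi$ and $n\,dV$ for $d\phi$. For electromagnetism we use the Hodge Laplacians of the optical metric $\epsilon^{-2}\gamma/n^2$, and subtract the 0-form trace from the 1-form trace. The number of zero modes is independent of $u$ and $\epsilon$. The derivations of (\ref{var}) and (\ref{A}) apply as before, so $|K|+|\dot K|$ is at most $Cs^\eta$ for $s\ge1$, and at most a fixed power of $1/s$ for $s\le1$.

Since $\alpha$ is bounded, (\ref{hf}) gives $|\partial\ln\omega^2/\partial\ln\epsilon|\le B$ for every nonzero mode, with a single constant $B$. Comparison with the spectrum at one fixed value of $\epsilon$ then shows that $|K|+|\dot K|\le C\exp(-cs\epsilon^B)$ for $s\ge\epsilon^{-B}$. Using these bounds in (\ref{free}), with $\eta=(1-\theta)/B$, we find
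\be
|\mathcal F|+|\dot{\mathcal F}|\le CT\epsilon^{-B\eta}\le C\epsilon^\theta .
\ee
Thus (\ref{particle}) and (\ref{weight}) hold for the free energy as well.

\section{Uniformly Accelerated Boyer Sphere}
\label{sec:sphere}

In this section we will drop the weak-field assumption. Consider a perfectly conducting sphere of radius $a$, centered at $\xi=\xi_0>a$ in the Rindler metric $\xi^2d\tau^2+d\xi^2+d\mathbf x_\perp^2$, at zero temperature. Its center has acceleration $g=1/\xi_0$. Traces and heat-kernel coefficients are now taken per unit Rindler time, so that they give $H$ directly.

Dividing the metric by $\xi^2$ turns space into the upper half-space model of hyperbolic space. The shell becomes a geodesic sphere of diameter $\ln[(\xi_0+a)/(\xi_0-a)]$. Its hyperbolic radius $\rho$ therefore satisfies
\be
\tanh\rho=ga .
\ee
For the wall we take a concentric hyperbolic sphere of radius $\rho_w$. The limit $\rho_w\to\infty$ gives the Fulling--Rindler vacuum.

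\subsection{Conformal Invariance of the Finite Part}

Under a static rescaling $\dot G=2\sigma G$, we have $\alpha=(4-2j)\sigma$ on $j$-forms. The right side of (\ref{varem}) becomes
\be
2s\Tr\sigma P_1e^{-sP_1}-4s\Tr\sigma P_0e^{-sP_0}.
\ee
So $\dot k=-2s\,\partial_sk(s;\sigma)$, where $k(s;\sigma)$ is (\ref{k}) with $\sigma$ inserted. This function vanishes as $s\to\infty$, because $P\ge c\zeta^2$. Hence $\dot H=-k(\delta^2;\sigma)$, and the finite part varies by $-a_4(\sigma)$.

Every boundary invariant in $a_2(\sigma)$ and $a_4(\sigma)$ is odd under reversal of the normal \cite{bg}. The contributions of the two faces therefore cancel. There is no logarithmic divergence, and the finite part $\mathcal H$ of $H$ may be computed in hyperbolic space.

The coefficient $a_1$ vanishes too. It is proportional to the number of Robin components minus the number of Dirichlet components. This is $1-3$ for the vector potential, and the ghosts contribute $+2$. Thus
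\be
H=-\frac{a_3}\delta+\mathcal H+O(\delta).
\ee

\subsection{Evaluation of the Finite Energy}

In hyperbolic space $k(s)=(4\pi s)^{-1/2}[K(s)+1]$, with $K$ as in (\ref{K}). The 1 counts the Coulomb field between shell and wall. Since $K(s)=K(0)+O(s)$,
\be
\mathcal H=-\frac1{4\sqrt\pi}\int_0^\infty\frac{ds}{s^{3/2}}\,[K(s)-K(0)]
=-\frac1{2\pi}\int_0^\infty d\kappa\,[\Psi(\kappa)-\Psi(\infty)],
\label{Hpsi}
\ee
where $\Psi(\kappa)=2\kappa^2\int_0^\infty ds\,e^{-s\kappa^2}K(s)$.

In the metric $dy^2+\sinh^2y\,d\Omega^2$, the TE and TM Debye potentials both satisfy
\be
\left[-\frac{d^2}{dy^2}+\frac{l(l+1)}{\sinh^2y}+\kappa^2\right]\varphi=0,\qquad l\ge1,
\ee
with $\varphi=0$ and $\varphi'=0$, respectively, on a conductor. Let $s_l$ and $e_l$ be the regular and the decaying solution, normalized by $s_l'e_l-s_le_l'=1$. They are elementary, being proportional to
\be
(\partial_y-l\coth y)\cdots(\partial_y-2\coth y)(\partial_y-\coth y)
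\ee
applied to $\sinh\kappa y$ and to $e^{-\kappa y}$. (At integer $\kappa$ one takes the limit after normalizing.)

The reduced Green's function is $\mathcal G(y,y')=s_l(y_<)e_l(y_>)$. A Dirichlet condition at $\rho$ adds to it $-\mathcal G(y,\rho)\mathcal G(\rho,y')/\mathcal G(\rho,\rho)$, whose trace is $\partial_{\kappa^2}\ln(s_le_l)$. A Neumann condition similarly gives $\partial_{\kappa^2}\ln(-s_l'e_l')$. By the Wronskian,
\be
-4s_le_ls_l'e_l'=1-\Lambda_l^2,\qquad\Lambda_l=(s_le_l)'\big|_{y=\rho}.
\ee

The wall multiplies $s_le_l$ by $1-s_l(\rho)e_l(\rho_w)/[e_l(\rho)s_l(\rho_w)]$, and multiplies $s_l'e_l'$ by the same factor with primes. These factors contribute the finite interaction energy of two concentric spheres. They increase monotonically to 1 as $\rho_w\to\infty$, so that energy tends to zero. What remains is
\be
\Psi(\kappa)=\sum_{l=1}^\infty(2l+1)\,\kappa\frac\partial{\partial\kappa}\ln(1-\Lambda_l^2).
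\label{psi}
\ee

To check convergence, put $\nu^2=\kappa^2+t$ with $t=l(l+1)/\sinh^2\rho$. For large $\nu$ the uniform asymptotic expansion gives $s_le_l\sim1/(2\nu)$ and $\Lambda_l\sim t\coth\rho/(2\nu^3)$. The terms of (\ref{psi}) thus fall like $l^{-3}$, and as $\kappa\to\infty$
\be
\Psi\to\frac32\cosh^2\rho\int_0^\infty\frac{\kappa^2t^2\,dt}{(\kappa^2+t)^4}=\frac12\cosh^2\rho .
\ee
This also justifies summing over $l$ last. The two expressions for $\Psi/\kappa^2$ have the same derivative with respect to $\kappa^2$, because $\sum(\omega^2+\kappa^2)^{-2}$ converges absolutely with the wall in place, and both vanish at infinity. We conclude that
\be
\boxed{\;\mathcal H(\rho)=-\frac1{2\pi}\int_0^\infty d\kappa\left[\sum_{l=1}^\infty(2l+1)\,\kappa\frac\partial{\partial\kappa}\ln(1-\Lambda_l^2)-\frac12\cosh^2\rho\right].\;}
\label{exact}
\ee
The sum and the integral converge without a regulator.

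\subsection{Evaluation of the Divergent Term}

The coefficient $a_3$ must be computed in the physical metric, which is flat. Let $L_{ab}$ be the extrinsic curvature of the world tube and $L$ its trace. Let $\Pi_+$ and $\Pi_-$ project on the Robin and Dirichlet components, let $S$ be the Robin coefficient, and put $\Xi=\Pi_+-\Pi_-$. According to \cite{bg}, each face contributes $(4\pi)^{-3/2}/384$ times the integral of
\be
\operatorname{tr}\big\{(13\Pi_+-7\Pi_-)L^2+(2\Pi_++10\Pi_-)L_{ab}L_{ab}+96SL+192S^2-12\,\Xi_{:a}\Xi_{:a}\big\}.
\ee
For the vector potential, $\Pi_+$ projects on the normal, $S=-L\Pi_+$, and $\operatorname{tr}\Xi_{:a}\Xi_{:a}=8L_{ab}L_{ab}$. This gives $88L^2-64L_{ab}L_{ab}$. The ghosts add $14L^2-20L_{ab}L_{ab}$. For the two faces together,
\be
a_3=\frac1{32(4\pi)^{3/2}}\int dS\,\xi\,\big(17L^2-14L_{ab}L_{ab}\big).
\label{a3}
\ee
On the sphere $\xi=\xi_0+a\cos\vartheta$, and the principal curvatures are $1/a$, $1/a$, and $\cos\vartheta/\xi$. The integral is
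\be
\int dS\left(\frac{40\xi}{a^2}+\frac{68\cos\vartheta}a+\frac{3\cos^2\vartheta}\xi\right)=4\pi\xi_0\,(37+3\rho\coth\rho),
\ee
so that $a_3=\xi_0(37+3\rho\coth\rho)/(64\sqrt\pi)$.

\subsection{Weight of the Sphere}

The force measured at the center is $F=-gM$, where $M=\partial H/\partial\xi_0$ at fixed $a$ and $\delta$. Since $\partial\rho/\partial\xi_0=-\sinh^2\rho/a$, the finite and divergent parts are, for all $0<ga<1$,
\be
\boxed{\;M=-\frac{\sinh^2\rho}a\,\mathcal H'(\rho)-\frac{37+6\rho\coth\rho-3\cosh^2\rho}{64\sqrt\pi\,\delta}.\;}
\label{mass}
\ee
Because $\mathcal H$ depends only on $a/\xi_0$, the finite term equals $a\mathcal S$, where $\mathcal S=-\partial(\mathcal H/\xi_0)/\partial a$ is the self-stress. The weight and the self-stress thus determine each other at every acceleration.

For small acceleration we apply (\ref{main}) in hyperbolic space with $\epsilon=\rho$. There $n=1$, so the bound is uniform in $\rho_w$ by Sect.~\ref{sec:limit}. It says that $\rho\mathcal H$ tends to Boyer's constant and that $\rho(\rho\mathcal H)'$ tends to zero, both with error $O(\rho^\theta)$. Hence
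\be
M=\frac{0.04618+O\big((ga)^\theta\big)}a-\frac5{8\sqrt\pi\,\delta}\left[1-\frac{(ga)^2}{40}+O\big((ga)^4\big)\right].
\ee
The leading divergence is the flat-space self-energy, and it is absorbed in the mass. The next term depends on $g$ and cannot be absorbed in a constant. With this covariant cutoff, therefore, mass renormalization alone fails at order $(ga)^2$. The single counterterm (\ref{a3}) removes the divergence at all accelerations.

\section{Conclusions}

The Casimir energy of a smooth closed rigid shell of any shape gravitates as an ordinary mass in any slowly varying static field. This is true of the finite part and of each divergent term, for the weight and for the gravitational source, and in the ground state as well as at the Unruh or Hawking temperature. In particular, the finite energy of the Boyer sphere weighs $0.04618\,\hbar g/(ac)$ in a weak field, and (\ref{exact}) and (\ref{mass}) give its weight at any acceleration.

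Several questions remain. We have not reached the exponent $\theta=1$ in (\ref{main}), and we have not evaluated (\ref{exact}) numerically. Edges and time-dependent backgrounds are not covered. Our shells are also ideal and rigid, so the results do not determine the elastic energy or the size of the cutoff-dependent terms for a real material.

\end{document}
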